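# A Short Proof of Last-Iterate Convergence for Smoothed Regret Matching in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Cai et al. (2025) that the iterates of Extragradient Regret Matching⁺ (ExRM⁺) and Smooth Predictive Regret Matching⁺ (SPRM⁺) converge to a single Nash equilibrium in every zero-sum matrix game. The difficulty is that the regret operator satisfies the Minty inequality at only some of the possible limit points. We observe that it satisfies the inequality at all of them once each player's share of the inner product is divided by that player's total mass at the point. The theorem then follows from two applications of the standard extragradient estimate, with no analysis of the set of limit points. As a by-product, both algorithms converge linearly without restarts, with instance-dependent constants.

## 1 Introduction

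Zero-sum matrix games are commonly solved by self-play between two regret minimizers, whose average strategies approach equilibrium (Freund and Schapire, 1999). Regret Matching⁺ (RM⁺; Tammelin, 2014) is a standard choice, notably in poker solvers (Bowling et al., 2015). Its current strategies, however, can keep cycling while their averages converge.

Farina et al. (2023) stabilized RM⁺ by keeping the regret vectors away from the origin, which led to ExRM⁺ and SPRM⁺. Cai et al. (2025, Theorems 2 and 5) proved that the iterates of both algorithms converge. A classical argument shows that every limit point induces an equilibrium, and the work lies in showing that there is only one limit point. Their proof derives identities between pairs of limit points. It combines them through a case analysis that uses exchangeability of equilibria and the equality case of Cauchy–Schwarz. It then treats collinear limit points separately, excludes a third limit point, and excludes a second by a topological argument.

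The closest later argument we know is that of Nguyen et al. (2026), for two different, alternating algorithms. They show that each player's regret norm converges, and that the sum of the inner products of the regret vectors with a limiting equilibrium converges. Together these limits give convergence of the iterates. Up to a constant, our potential is a linear combination of the analogous three quantities. Our point is that this combination obeys the standard extragradient estimate directly, so none of the three needs its own analysis. In other directions, Meng et al. (2025) study smooth RM⁺ variants under a weak Minty condition, and Li and Huang (2026a,b) obtain local linear rates for scale-invariant variants.

Our **main results** are the following.

1. **A short proof of convergence in iterates.** We prove the theorem of Cai et al. for ExRM⁺ in full (Theorem 1). Beyond elementary analysis, the proof needs only the existence of an equilibrium and the Lipschitz continuity of the regret operator.

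   **Technical contribution:** every point that induces an equilibrium is a Minty point for an inner product read off from that point (Lemma 1). This reduces uniqueness of the limit point to one displayed inequality.

2. **The same proof for SPRM⁺.** One extra estimate gives the theorem for SPRM⁺, for a range of step sizes about four times as wide (Theorem 2).

3. **Linear convergence without restarts.** The same inner product yields a linear rate for both algorithms (Theorem 3). This result is not used in the first two.

Weighting the players is an old idea (Rosen, 1965). Hsieh et al. (2021) weight them according to their learning rates, and weighted Minty conditions appear in Zhang et al. (2025), Zhou et al. (2025) and Lazarsfeld et al. (2026). In those conditions the weights belong to the game, whereas ours come from a limit point of the run. The one-step estimate goes back to Korpelevich (1976), Popov (1980) and Nemirovski (2004). The last step of the proof is the usual quasi-Fejér argument (see Combettes, 2001).

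## 2 Preliminaries on Regret Matching⁺

**Notation.** Let $\|\cdot\|$ be the Euclidean norm, $\mathbf 1$ the all-ones vector and $\Delta^d$ the probability simplex in $\mathbb R^d$. For $A\in\mathbb R^{d_1\times d_2}$, consider the game $\min_x\max_y x^\top Ay$ on $\mathcal Z=\Delta^{d_1}\times\Delta^{d_2}$. The duality gap is

$$\operatorname{Gap}(x,y)=\max_{(x',y')\in\mathcal Z}\big(x^\top Ay'-x'^\top Ay\big)\ge 0 .$$

Nash equilibria are the points where it vanishes. At least one exists, by the minimax theorem.

**The regret operator.** Let $\Delta^d_\ge=\{u\in\mathbb R^d_+:\|u\|_1\ge1\}$ and $\mathcal Z_\ge=\Delta^{d_1}_\ge\times\Delta^{d_2}_\ge$. This set is closed and convex and contains $\mathcal Z$. Subscripts $1$ and $2$ denote the two players' blocks. For $z\in\mathcal Z_\ge$, define

$$g(z)=\Big(\frac{z_1}{\|z_1\|_1},\frac{z_2}{\|z_2\|_1}\Big)=(x,y),\qquad F(z)=\big(Ay-(x^\top Ay)\mathbf 1,\ -A^\top x+(x^\top Ay)\mathbf 1\big).$$

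Throughout, $L$ is any Lipschitz constant of $F$ on $\mathcal Z_\ge$. Cai et al. use $L_F=\sqrt6\,\|A\|_{op}\max\{d_1,d_2\}$, due to Farina et al. (2023). Appendix A verifies that this is one.

**Extragradient RM⁺ and Smooth Predictive RM⁺.** Let $\Pi$ be the Euclidean projection onto $\mathcal Z_\ge$. Given $\eta>0$ and $w^0\in\mathcal Z_\ge$, both algorithms iterate

$$z^t=\Pi\big(w^t-\eta F(p^t)\big),\qquad w^{t+1}=\Pi\big(w^t-\eta F(z^t)\big).\tag{1}$$

ExRM⁺ takes $p^t=w^t$. SPRM⁺ takes $p^t=z^{t-1}$, with $z^{-1}=w^0$. (For ExRM⁺, Cai et al. write $z^t$ and $z^{t+1/2}$ for our $w^t$ and $z^t$.) We abbreviate

$$\delta_t=\|z^t-w^t\|,\qquad \varepsilon_t=\eta\,\|F(z^t)-F(p^t)\|.$$

Since $\mathcal Z_\ge$ is a product, $\Pi$ projects each block separately. It is therefore nonexpansive in each block, and

$$\langle a_i-\Pi(a)_i,\ u_i-\Pi(a)_i\rangle\le0\qquad\text{for all } a\in\mathbb R^{d_1+d_2},\ u\in\mathcal Z_\ge,\ i\in\{1,2\}.\tag{2}$$

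## 3 Convergence Properties of ExRM⁺

Call $s\in\mathcal Z_\ge$ a *scaled equilibrium* if $g(s)$ is a Nash equilibrium. The classical extragradient analysis needs the Minty inequality $\langle F(z),z-s\rangle\ge0$ at a limit point $s$. At a scaled equilibrium with $\|s_1\|_1\ne\|s_2\|_1$, this inequality can fail (Cai et al., 2025). We restore it by changing the inner product. For $s\in\mathcal Z_\ge$, let

$$\langle a,b\rangle_s=\frac{\langle a_1,b_1\rangle}{\|s_1\|_1}+\frac{\langle a_2,b_2\rangle}{\|s_2\|_1},\qquad \|a\|_s^2=\langle a,a\rangle_s .$$

Then $\|\cdot\|_s$ is a norm with $\|\cdot\|_s\le\|\cdot\|$. If $s\in\mathcal Z$, then $\langle\cdot,\cdot\rangle_s$ is the Euclidean inner product.

**Lemma 1 (Weighted Minty inequality).** *Let $z,s\in\mathcal Z_\ge$, with $g(z)=(x,y)$ and $g(s)=(x',y')$. Then*

$$\langle F(z),z-s\rangle_s=x^\top Ay'-x'^\top Ay .$$

*In particular:*

* *(a) $\langle F(z),z-s\rangle_s\ge0$ whenever $s$ is a scaled equilibrium;*
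* *(b) $\max_{q\in\mathcal Z}\langle F(z),z-q\rangle=\operatorname{Gap}(g(z))$.*

*Proof.* The definition of $F$ gives $\langle F_1(z),x\rangle=\langle F_2(z),y\rangle=0$, so $\langle F(z),z\rangle_s=0$. The weights turn $s$ into $g(s)$, so

$$\langle F(z),s\rangle_s=\langle F_1(z),x'\rangle+\langle F_2(z),y'\rangle=x'^\top Ay-x^\top Ay'.$$

This proves the identity. For (a), an equilibrium $(x',y')$ satisfies $x^\top Ay'\ge x'^\top Ay'\ge x'^\top Ay$. For (b), take $s=q\in\mathcal Z$ and maximize. ∎

The standard one-step estimate now holds at every scaled equilibrium, in the norm attached to it. It is valid for both choices of $p^t$.

**Lemma 2 (One-step estimate).** *For every scaled equilibrium $s$ and every $t\ge0$, the iterates (1) satisfy*

$$\|w^{t+1}-s\|_s^2\le\|w^t-s\|_s^2-\|z^t-w^t\|_s^2+\eta^2\|F(z^t)-F(p^t)\|_s^2 .$$

*Proof.* Write $w,z,p,w^+$ for $w^t,z^t,p^t,w^{t+1}$. If $b=\Pi(w-\eta f)$ and $u\in\mathcal Z_\ge$, a weighted sum of (2) gives $\langle w-\eta f-b,u-b\rangle_s\le0$. Equivalently,

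$$\|b-u\|_s^2\le\|w-u\|_s^2-\|w-b\|_s^2+2\eta\langle f,u-b\rangle_s .$$

Apply this with $(b,f,u)=(w^+,F(z),s)$ and with $(b,f,u)=(z,F(p),w^+)$, and add:

$$\begin{aligned}\|w^+-s\|_s^2\le{}&\|w-s\|_s^2-\|z-w\|_s^2-2\eta\langle F(z),z-s\rangle_s\\&+2\eta\langle F(z)-F(p),z-w^+\rangle_s-\|z-w^+\|_s^2 .\end{aligned}$$

The first inner product is nonnegative by Lemma 1(a). The second line is at most $\eta^2\|F(z)-F(p)\|_s^2$, by completing the square. ∎

### 3.1 Convergence of the Iterates

We apply Lemma 2 first at an equilibrium, to make the errors $\varepsilon_t^2$ summable, and then at a limit point. Steps 1 and 2 below are the classical part of the argument, as in Facchinei and Pang (2003, Chapter 12) and Cai et al. (2025). Step 3 replaces the entire study of limit points.

**Theorem 1 (Last-iterate convergence of ExRM⁺).** *Let $\eta L<1$. The sequences $\{w^t\}$ and $\{z^t\}$ of ExRM⁺ converge to a common point $s\in\mathcal Z_\ge$, and $g(s)$ is a Nash equilibrium.*

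*Proof.* Since $p^t=w^t$, we have $\varepsilon_t\le\eta L\delta_t$. Hence there is a constant $\kappa\in[0,1)$, namely $\eta^2L^2$, such that

$$\sum_{t=0}^T\varepsilon_t^2\le\kappa\sum_{t=0}^T\delta_t^2\qquad\text{for all }T\ge0.\tag{3}$$

The rest of the proof uses only (1) and (3).

*Step 1: the errors are summable.* Sum Lemma 2 at a Nash equilibrium $z^\star\in\mathcal Z$, where the norm is Euclidean. By (3),

$$\|w^{T+1}-z^\star\|^2+(1-\kappa)\sum_{t=0}^T\delta_t^2\le\|w^0-z^\star\|^2 .$$

So $\{w^t\}$ is bounded and $\sum_t\delta_t^2<\infty$. By (3), also $\sum_t\varepsilon_t^2<\infty$.

*Step 2: a subsequence tends to a scaled equilibrium.* Choose a convergent subsequence $w^{t_k}\to s\in\mathcal Z_\ge$. Since $\delta_t,\varepsilon_t\to0$, we have $z^{t_k}\to s$ and $F(p^{t_k})\to F(s)$. The first equation of (1) then gives $s=\Pi(s-\eta F(s))$. By (2), $\langle F(s),s-q\rangle\le0$ for all $q\in\mathcal Z$. By Lemma 1(b), $g(s)$ is a Nash equilibrium.

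*Step 3: the whole sequence follows.* Sum Lemma 2 at this $s$, drop the negative terms, and use $\|\cdot\|_s\le\|\cdot\|$:

$$\sup_{t\ge t_k}\|w^t-s\|_s^2\le\|w^{t_k}-s\|_s^2+\sum_{j\ge t_k}\varepsilon_j^2\ \xrightarrow[k\to\infty]{}\ 0 .$$

Thus $w^t\to s$, and $z^t\to s$ because $\delta_t\to0$. ∎

Taking $L=L_F$ and $w^0\in\mathcal Z$ gives Theorem 2 of Cai et al. (2025), on its whole range $\eta\in(0,1/L_F)$.

## 4 Last-Iterate Convergence of SPRM⁺

Cai et al. (2025, Theorem 5) prove the next statement for $\eta\le1/(8L_F)$.

**Theorem 2 (Last-iterate convergence of SPRM⁺).** *Let $\eta L<1/2$. The sequences $\{w^t\}$ and $\{z^t\}$ of SPRM⁺ converge to a common point $s\in\mathcal Z_\ge$, and $g(s)$ is a Nash equilibrium.*

*Proof.* It suffices to verify (3). Nonexpansiveness of $\Pi$ in (1) gives $\|w^t-z^{t-1}\|\le\varepsilon_{t-1}$ for $t\ge1$. This also holds for $t=0$ if we set $\varepsilon_{-1}=0$. With $\gamma=2\eta^2L^2<1/2$,

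$$\varepsilon_t^2\le\eta^2L^2\|z^t-z^{t-1}\|^2\le\eta^2L^2(\delta_t+\varepsilon_{t-1})^2\le\gamma(\delta_t^2+\varepsilon_{t-1}^2).\tag{4}$$

Summing over $0\le t\le T$ gives (3) with $\kappa=\gamma/(1-\gamma)<1$. ∎

**Remark (More players).** The proofs do not rely on there being two players. Let $G$ be a monotone Lipschitz operator on a finite product of simplices, and set $F_i(z)=G_i(x)-\langle G_i(x),x_i\rangle\mathbf 1$ with $x=g(z)$. The computation in Lemma 1 gives

$$\langle F(z),z-s\rangle_s=\langle G(g(z)),\,g(z)-g(s)\rangle .$$

Define the gap as $\max_q\langle G(x),x-q\rangle$ and equilibria as its zeros, which exist by Brouwer's theorem. Then both parts of Lemma 1 hold, and Theorems 1 and 2 follow with the same proofs.

## 5 Linear Last-Iterate Convergence without Restarts

Cai et al. (2025) obtain linear rates by restarting, and ask about rates for the original algorithms. Because Lemma 2 holds at every scaled equilibrium, we can apply it at one close to the current iterate. This permits an error-bound argument in the style of Tseng (1995) and Wei et al. (2021). We use the following known consequence of Hoffman's (1952) bound.

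**Proposition 1 (Metric subregularity; Wei et al., 2021).** *For every $A$ there is $c>0$ such that each $q\in\mathcal Z$ lies within distance $\operatorname{Gap}(q)/c$ of a Nash equilibrium.*

**Theorem 3 (Linear last-iterate convergence).** *In the setting of Theorem 1 or Theorem 2, let $w^\infty$ be the limit. There are $C>0$ and $\rho\in(0,1)$, depending on $A$, $\eta$ and $w^0$, such that for all $t\ge0$,*

$$\|w^t-w^\infty\|+\|z^t-w^\infty\|+\operatorname{Gap}(g(w^t))+\operatorname{Gap}(g(z^t))\le C\rho^t .$$

The proof is in Appendix B. Unlike the bounds of Cai et al. for the restarted algorithms, it gives no explicit value of $C$.

## 6 Conclusions

In this paper, we showed that the regret operator satisfies the Minty inequality at every scaled equilibrium, in an inner product determined by that point. Convergence of ExRM⁺ and SPRM⁺ then follows from the classical extragradient argument, and an error bound upgrades it to a linear rate. An explicit bound on the time before the linear rate takes effect would be a useful next step.

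## A Lipschitz Continuity of the Regret Operator

This appendix checks the known bound quoted in Section 2. Let $d=\max\{d_1,d_2\}$. For $x\in\Delta^n$, put $P_x=I-\mathbf 1x^\top$. At a vertex $e_j$ of the simplex,

$$\|P_{e_j}h\|^2=\sum_i(h_i-h_j)^2\le\sum_{i<k}(h_i-h_k)^2\le n\|h\|^2 .$$

Since $P_x=\sum_jx_jP_{e_j}$, it follows that $\|P_x\|_{op}\le\sqrt n$.

If $u,u'\in\Delta^n_\ge$ have normalizations $x,x'$, then $\|u\|_1(x-x')=P_{x'}^\top(u-u')$. As $\|u\|_1\ge1$, the map $g$ is $\sqrt d$-Lipschitz on $\mathcal Z_\ge$.

Now let $g(z)=(x,y)$ and $g(z')=(x',y')$. We have $F_1(z)=P_xAy$, so

$$F_1(z)-F_1(z')=P_xA(y-y')-\mathbf 1\,(x-x')^\top Ay'.$$

This vector has norm at most $\sqrt d\,\|A\|_{op}(\|x-x'\|+\|y-y'\|)\le\sqrt2\,d\,\|A\|_{op}\|z-z'\|$. The same bound holds for $F_2(z)=-P_yA^\top x$. Hence $F$ is Lipschitz with constant $2d\|A\|_{op}\le L_F$. ∎

## B Proof of Theorem 3

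The proofs of Theorems 1 and 2 show that $w^t,z^t,p^t\to w^\infty$, and that the tail sums

$$S_T=\sum_{t\ge T}(\delta_t^2+\varepsilon_t^2)$$

are finite. We show that they decay geometrically. Let $M$ bound $\|z_i^t\|_1$ for all $i$ and $t$. The constants $c_1,c_2,K$ below do not depend on $t$ or $T$.

**A nearby scaled equilibrium.** For $q\in\mathcal Z$, (1) and (2) give $\eta\langle F(p^t),z^t-q\rangle\le\langle w^t-z^t,z^t-q\rangle$. Therefore

$$\eta\langle F(z^t),z^t-q\rangle\le(\delta_t+\varepsilon_t)\|z^t-q\| .$$

By Lemma 1(b) and boundedness of $\{z^t\}$, we get $\operatorname{Gap}(g(z^t))\le c_1(\delta_t+\varepsilon_t)$. Let $(x^\star,y^\star)$ be the equilibrium that Proposition 1 provides for $g(z^t)$, and set $s^t=(\|z_1^t\|_1x^\star,\|z_2^t\|_1y^\star)$. This is a scaled equilibrium with $\|z^t-s^t\|\le M\operatorname{Gap}(g(z^t))/c$. Hence

$$\|w^t-s^t\|\le c_2(\delta_t+\varepsilon_t).\tag{5}$$

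In particular, $s^t\to w^\infty$.

**Lipschitz continuity in the weighted norm.** Choose $\lambda\in(0,1)$ such that $\theta=\eta L/\lambda$ is less than $1$ for ExRM⁺, or less than $1/2$ for SPRM⁺. The sequences $z^t,p^t,s^t$ have the same limit in $\mathcal Z_\ge$. So there is $T_0$ such that

$$\min\{\|z_i^t\|_1,\|p_i^t\|_1\}\ge\lambda\|s_i^T\|_1\qquad\text{for all } t\ge T\ge T_0,\ i\in\{1,2\}.$$

Fix $T\ge T_0$ and put $s=s^T$. For $t\ge T$, dividing block $i$ of $z^t$ and $p^t$ by $\lambda\|s_i\|_1$ keeps both points in $\mathcal Z_\ge$ and does not change the values of $F$. Since $\|s_i\|_1\ge1$,

$$\|F(z^t)-F(p^t)\|_s^2\le\|F(z^t)-F(p^t)\|^2\le L^2\sum_{i=1}^2\frac{\|z_i^t-p_i^t\|^2}{\lambda^2\|s_i\|_1^2}\le\frac{L^2}{\lambda^2}\|z^t-p^t\|_s^2 .\tag{6}$$

**Contraction of the tail sums.** Let $\bar\delta_t,\bar\varepsilon_t$ denote $\delta_t,\varepsilon_t$ measured in $\|\cdot\|_s$. Put $D=\sum_{t\ge T}\bar\delta_t^2$ and $E=\sum_{t\ge T}\bar\varepsilon_t^2$, both finite.

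For ExRM⁺, (6) gives $E\le\theta^2D$. For SPRM⁺, the projection is nonexpansive in $\|\cdot\|_s$, so the derivation of (4) gives $\bar\varepsilon_t^2\le2\theta^2(\bar\delta_t^2+\bar\varepsilon_{t-1}^2)$ for $t>T$. Summing yields $E\le\bar\varepsilon_T^2+2\theta^2(D+E)$. In both cases,

$$E\le\kappa' D+2\bar\varepsilon_T^2,$$

where $\kappa'=\theta^2<1$ for ExRM⁺ and $\kappa'=2\theta^2/(1-2\theta^2)<1$ for SPRM⁺.

Summing Lemma 2 over $t\ge T$ gives $D-E\le\|w^T-s\|_s^2$. With (5), we obtain

$$(1-\kappa')D\le c_2^2(\delta_T+\varepsilon_T)^2+2\varepsilon_T^2 .$$

Since $\|\cdot\|^2\le M\|\cdot\|_s^2$, we have $S_T\le M(D+E)\le 2M(D+\varepsilon_T^2)$. So there is $K>1$ with

$$S_T\le K(\delta_T^2+\varepsilon_T^2)=K(S_T-S_{T+1}).$$

Thus $S_{T+1}\le(1-1/K)S_T$ for every $T\ge T_0$.

**Conclusion.** Let $\rho=\sqrt{1-1/K}$. Then $\delta_t+\varepsilon_t\le\sqrt{2S_t}=O(\rho^t)$. By nonexpansiveness of $\Pi$,

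$$\|w^{t+1}-w^t\|\le\|w^{t+1}-z^t\|+\|z^t-w^t\|\le\varepsilon_t+\delta_t .$$

Summing the geometric series gives $\|w^t-w^\infty\|=O(\rho^t)$, and hence $\|z^t-w^\infty\|=O(\rho^t)$. Finally, $\operatorname{Gap}\circ g$ is Lipschitz on $\mathcal Z_\ge$ and vanishes at $w^\infty$, so both duality gaps are $O(\rho^t)$ as well. ∎
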